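\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Proj}{P\mathbb{R}_+^{\mathcal{S}}}

\title[Horofunctions of the arc metric]{The horofunction compactification of the arc metric: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Teichm\"uller space of a surface with boundary carries an asymmetric metric, the arc metric. Alessandrini, Liu, Papadopoulos and Su showed that its horofunction compactification is Thurston's compactification. We give a short proof of this theorem, based on the collar lemma and on length coordinates. The main point is that an arc or a boundary curve can be made arbitrarily short while all other simple curves and arcs shrink by at most a fixed factor.
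\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston used the lengths of simple closed geodesics to build two structures on the Teichm\"uller space of a surface without boundary. Taking projective limits of lengths gives a compactification \cite{FLP}, and taking the largest ratio of lengths gives an asymmetric metric \cite{Thurston}. Walsh \cite{Walsh} proved that the first is the horofunction compactification of the second.

For a surface $S$ with boundary, both constructions have to take arcs into account. The resulting metric on the Teichm\"uller space $\T(S)$ is the \emph{arc metric} of Liu, Papadopoulos, Su and Th\'eret \cite{LPST}. Walsh's argument relies on the density of maximal uniquely ergodic laminations, which fails in this setting. Alessandrini, Liu, Papadopoulos and Su \cite{ALPS} nevertheless extended his theorem. They follow stretch lines in the Teichm\"uller space of the double of $S$, estimate the lengths of arcs along them by a trigonometric case analysis, and then separate horofunctions by enlarging a lamination and using its ergodic decomposition. Stretch lines in $\T(S)$ itself were constructed later by Alessandrini and Disarlo \cite{AD}.

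The purpose of this paper is to prove the theorem of \cite{ALPS} without stretch lines, measured laminations or geodesic currents.

Here is the statement. Let $S$ be a connected orientable surface of finite type, possibly with punctures, with $\chi(S)<0$ and $\partial S\neq\emptyset$. Let $\Sim$ be the set of homotopy classes of essential simple closed curves and arcs, and fix $X_0\in\T(S)$. Thurston's compactification $\overline{\T(S)}$ is the closure of the set of projective classes of the length functions $\eta\mapsto\ell_\eta(X)$ on $\Sim$.

\begin{main}[\cite{ALPS}]\label{thm:main}
The identity of $\T(S)$ extends to a homeomorphism from $\overline{\T(S)}$ onto the horofunction compactification of the arc metric. It sends the class of a function $f$ on $\Sim$ to
\begin{equation}\label{eq:main}
X\longmapsto \log\sup_{\eta\in\Sim}\frac{f(\eta)}{\ell_\eta(X)}-\log\sup_{\eta\in\Sim}\frac{f(\eta)}{\ell_\eta(X_0)}.
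\end{equation}
\end{main}

The difficulty is to recover $f$ from the function \eqref{eq:main}. Given an arc or a boundary curve $\gamma$, we construct (Lemma \ref{lem:shrink}) surfaces $Z_t$, $0<t\le1$, and a constant $c>0$ such that
$$\ell_\gamma(Z_t)=t\,\ell_\gamma(X_0),\qquad \ell_\eta(Z_t)\ge c\,\ell_\eta(X_0)\quad\text{for all }\eta\neq\gamma .$$
As $t\to0$, the only term of the supremum at $Z_t$ that can blow up is the one indexed by $\gamma$, and its rate of growth gives $f(\gamma)$. The remaining curves are limits of arcs. The continuity of the map comes from a compactness statement for length functions in the uniform norm (Proposition \ref{prop:compact}).

\begin{remark}
The formula \eqref{eq:main} and the plan of exhibiting a continuous injection of a compact space go back to Walsh \cite{Walsh}. The closest precedent for our injectivity argument is due to Horbez \cite[Theorem 2.2]{Horbez}, who identifies horofunctions on outer space by shrinking one petal of a rose. There the supremum is attained on a finite set of candidate loops. For the arc metric, Proposition \ref{prop:compact} and Lemma \ref{lem:shrink} take the place of this finiteness. The proof of Proposition \ref{prop:compact} adapts the counting of subwords that is familiar from currents on free groups, see e.g.\ \cite{Kapovich}. The approximation of closed curves by arcs appears in \cite[\S2]{LPST}.
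\end{remark}

Theorem \ref{thm:main} is proved in \S\S\ref{sec:pre}--\ref{sec:proof}. In \S\ref{sec:lam}, which is independent of that proof, we recover the description of the boundary of $\overline{\T(S)}$ by measured laminations. No result of \cite{ALPS} is used.

\section{Preliminaries}\label{sec:pre}

\subsection{The arc metric and the two compactifications}

Our hyperbolic structures are complete, of finite area, with geodesic boundary. Homotopies may move points along $\partial S$. We write $\Sim=\C\cup\A$, where $\A$ consists of the essential simple arcs and $\C$ of the simple closed curves that are not homotopic to a point or a puncture. The boundary components form a subset $\B\subset\C$, and the other elements of $\C$ are called \emph{interior curves}.

On $X\in\T(S)$ we represent $\eta\in\Sim$ by its geodesic, which is orthogonal to the boundary if $\eta$ is an arc. Its length is $\ell_\eta(X)$. We denote by $i(\eta,\delta)$ the number of transverse intersection points of two such geodesics, including the endpoints of an arc on a boundary curve. This number does not depend on $X$. For a finite set $\Delta\subset\Sim$ we put $i(\eta,\Delta)=\sum_{\delta\in\Delta}i(\eta,\delta)$.

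The arc metric is
$$d(X,Y)=\log\sup_{\eta\in\Sim}\frac{\ell_\eta(Y)}{\ell_\eta(X)}.$$
It is an asymmetric metric whose symmetrization induces the usual topology of $\T(S)$ \cite{LPST}. Let
$$\Phi_Y(X)=d(X,Y)-d(X_0,Y).$$
The \emph{horofunction compactification} is the closure of $\{\Phi_Y\}_{Y\in\T(S)}$ in the space $C(\T(S))$ of continuous functions, with the topology of locally uniform convergence.

Let $\Proj$ be the space of nonzero functions $\Sim\to[0,\infty)$, with the product topology, modulo positive scalars. It is a Hausdorff space. Writing $\ell(Y)$ for the function $\eta\mapsto\ell_\eta(Y)$, \emph{Thurston's compactification} $\overline{\T(S)}$ is the closure of $\{[\ell(Y)]\}_{Y\in\T(S)}$ in $\Proj$.

\subsection{Lengths and intersection numbers}

In the double $X^d$ of $X$, an arc and its mirror image form a simple closed geodesic of twice the length. In particular, only finitely many elements of $\Sim$ have length below a given bound on $X$.

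\begin{lemma}\label{lem:collar}
Given a finite set $\Delta\subset\Sim$ and $L>0$, there is $w>0$ such that
$$\ell_\eta(X)\ge w\,i(\eta,\Delta)$$
for all $\eta\in\Sim$ and all $X$ on which the elements of $\Delta$ have length at most $L$.
\end{lemma}

\begin{proof}
Each $\delta\in\Delta$ gives a simple closed geodesic of length at most $2L$ in $X^d$. By the collar lemma \cite[Chapter 4]{Buser}, it has an embedded annular neighborhood of half-width $\operatorname{arcsinh}(1/\sinh L)$. The closed geodesic given by $\eta$ has length at most $2\ell_\eta(X)$ and traverses this annulus at least $i(\eta,\delta)$ times. Now sum over $\delta$.
\end{proof}

An \emph{arc system} is a maximal set $A\subset\A$ of pairwise disjoint arcs. Every arc belongs to one. An arc system cuts $X$ into right-angled hexagons and once-punctured discs, each of the latter bounded by one arc and one segment of $\partial X$. Such a punctured disc is made of two copies of a quadrilateral with three right angles and an ideal vertex. Pieces of both kinds exist with arbitrary positive lengths of the sides coming from $A$. Hence \emph{the lengths of the arcs of $A$ can be prescribed arbitrarily}. The sum of the perimeters of the pieces is
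$$P_A(X)=\sum_{\beta\in\B}\ell_\beta(X)+2\sum_{a\in A}\ell_a(X).$$

\begin{lemma}\label{lem:cut}
Suppose that a finite set $\Delta\subset\Sim$ cuts $X$ into discs, once-punctured discs and annuli having a component of $\partial X$ as one of their boundary circles. Then there is a constant $P$ such that $\Delta$ cuts every $\eta\in\Sim\setminus(\Delta\cup\B)$ into segments of length at most $P$. In particular,
$$\ell_\eta(X)\le P\,\big(i(\eta,\Delta)+1\big).$$
If $\Delta=A$ is an arc system, one can take $P=P_A(X)$.
\end{lemma}

\begin{proof}
Each segment is embedded in a piece. If its ends lie on the same boundary circle of the piece, it cuts off an unpunctured disc, so it is homotopic with fixed endpoints to a subpath of that circle. Being geodesic, it is no longer than the circle. Otherwise the segment crosses an annulus and ends orthogonally on $\partial X$. It is then shortest among the homotopic paths from its other endpoint to $\partial X$, so its length is at most the diameter of the annulus.
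\end{proof}

\section{Compactness of normalized length functions}\label{sec:compact}

For $Y\in\T(S)$, define a function on $\Sim$ by
$$u_Y(\eta)=e^{-d(X_0,Y)}\,\frac{\ell_\eta(Y)}{\ell_\eta(X_0)}.$$
Let $K$ be the closure of $\{u_Y\}_{Y\in\T(S)}$ in the Banach space of bounded functions on $\Sim$, with the uniform norm. Every $u\in K$ satisfies $u\ge0$ and $\sup u=1$.

\begin{proposition}\label{prop:compact}
The set $K$ is compact.
\end{proposition}

\begin{proof}
A bounded set is totally bounded if, for every $\epsilon>0$, it lies within $\epsilon$ of some finite-dimensional subspace. We check this for $\{u_Y\}$.

Fix an arc system $A$ and write $P=P_A$. By Lemma \ref{lem:collar} and the definition of $d$, there is a constant $C$ such that
\begin{equation}\label{eq:bounds}
i(\eta,A)\le C\,\ell_\eta(X_0),\qquad P(Y)\le e^{d(X_0,Y)}P(X_0)
\end{equation}
for all $\eta$ and $Y$.

The universal cover of $Y$ is a convex subset of $\mathbb{H}^2$. Call the lifts of the arcs of $A$ \emph{walls}. The markings identify the walls of the different surfaces $Y$. A lift of $\eta\in\Sim\setminus(A\cup\B)$ crosses exactly the walls that separate its two ends, these being two ideal points or two boundary lines. It crosses each of them once, in the order given by separation. So the sequence of walls crossed does not depend on $Y$.

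Fix an integer $k\ge1$. The set $E$ of those $\eta$ with $\eta\in\B$ or $i(\eta,A)<k^2$ is finite, by Lemma \ref{lem:cut} applied to $X_0$. For each $\eta\notin E$, put $N=i(\eta,A)$ and choose $N$ consecutive walls $W_0,\dots,W_{N-1}$ crossed by a lift of $\eta$. The \emph{blocks} of $\eta$ are the pairs
$$(W_{(s-1)k},W_{sk}),\qquad 1\le s\le\lfloor(N-1)/k\rfloor,$$
taken up to deck transformations. Let $n_b(\eta)$ be the number of times that $b$ occurs as a block of $\eta$, and let $D_b(Y)$ be the distance between the two walls of $b$ in the universal cover of $Y$. Lemma \ref{lem:cut} gives $D_b(X_0)\le kP(X_0)$. The walls are compact and locally finite, so only finitely many blocks $b$ occur as $\eta$ varies.

On $Y$, each wall has length at most $P(Y)/2$. Hence the part of $\eta$ between the two walls of a block $b$ has length between $D_b(Y)$ and $D_b(Y)+P(Y)$. There are at most $N/k$ blocks. The rest of $\eta$ consists of at most $k+1$ of the segments of Lemma \ref{lem:cut}. Since $N\ge k^2$, we obtain
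$$0\le\ell_\eta(Y)-\sum_b n_b(\eta)D_b(Y)\le\Big(\frac Nk+k+1\Big)P(Y)\le\frac{3N}{k}P(Y).$$
Dividing by $e^{d(X_0,Y)}\ell_\eta(X_0)$ and using \eqref{eq:bounds} gives
$$\Big|u_Y(\eta)-\sum_b e^{-d(X_0,Y)}D_b(Y)\,\frac{n_b(\eta)}{\ell_\eta(X_0)}\Big|\le\frac{3CP(X_0)}{k}\qquad(\eta\notin E).$$
The functions $\eta\mapsto n_b(\eta)/\ell_\eta(X_0)$, extended by zero on $E$, are bounded by $C$ and do not depend on $Y$. Together with the functions supported on $E$, they span a finite-dimensional subspace, and every $u_Y$ lies within $3CP(X_0)/k$ of it.
\end{proof}

\section{Two estimates for length functions}\label{sec:estimates}

\subsection{Shrinking an arc or a boundary curve}

\begin{lemma}\label{lem:shrink}
For every $\gamma\in\A\cup\B$ there are $c>0$ and $Z_t\in\T(S)$, $0<t\le1$, such that
$$\ell_\gamma(Z_t)=t\,\ell_\gamma(X_0)\qquad\text{and}\qquad\ell_\eta(Z_t)\ge c\,\ell_\eta(X_0)\quad\text{for all }\eta\in\Sim\setminus\{\gamma\}.$$
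\end{lemma}

\begin{proof}
It is enough to find surfaces $Z_t$ with $\ell_\gamma(Z_t)=t\ell_\gamma(X_0)$, a finite set $\Delta\subset\Sim$ and a constant $C$ with the following properties:
\begin{enumerate}[(a)]
\item the lengths of the elements of $\Delta$ on $Z_t$ are bounded above;
\item if $i(\eta,\Delta)>0$, then $\ell_\eta(X_0)\le C\,i(\eta,\Delta)$;
\item if $i(\eta,\Delta)=0$ and $\eta\neq\gamma$, then $\ell_\eta(Z_t)=\ell_\eta(X_0)$.
\end{enumerate}
Indeed, if $i(\eta,\Delta)>0$, then (a), (b) and Lemma \ref{lem:collar} give
$$\ell_\eta(Z_t)\ge w\,i(\eta,\Delta)\ge (w/C)\,\ell_\eta(X_0),$$
and (c) covers the other $\eta\neq\gamma$.

\medskip
\textbf{Case 1: $\gamma$ is an arc.} Let $\Delta$ be an arc system containing $\gamma$. Define $Z_t$ from $X_0$ by multiplying the length of $\gamma$ by $t$ and keeping the lengths of the other arcs of $\Delta$. Then (a) is clear, and (b) follows from Lemma \ref{lem:cut} (the finitely many exceptions there only affect $C$). Property (c) holds because $i(\eta,\Delta)=0$ only for $\eta\in\Delta$.

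\medskip
\textbf{Case 2: $\gamma$ is a boundary curve.} Choose a pants decomposition. Define $Z_t$ from $X_0$ by multiplying the length of $\gamma$ by $t$ and keeping all the other Fenchel--Nielsen coordinates. Let $\Delta'$ consist of the interior curves of the decomposition together with, for each of them, one closed curve crossing it. Put $\Delta=\Delta'\cup\B$.

Every arc meets $\B$, and every interior curve crosses an element of $\Delta'$. So $i(\eta,\Delta)=0$ only for $\eta\in\B$, which gives (c). If $S$ is a pair of pants (with or without cusps), then $\Sim$ is finite and (b) is trivial. Otherwise $\Delta'$ cuts $X_0$ into pieces as in Lemma \ref{lem:cut}, which gives (b).

Finally, only the pair of pants adjacent to $\gamma$ varies with $t$, and as $t\to0$ it converges to a pair of pants with a cusp in place of $\gamma$. Thus the holonomy representation of $Z_t$ extends continuously to $t\in[0,1]$. The elements of $\Delta$ are closed curves, so their traces, and hence their lengths, are bounded. This is (a).
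\end{proof}

\subsection{Approximating an interior curve by arcs}

\begin{lemma}\label{lem:twist}
For every interior curve $\gamma$ there are arcs $\alpha_n\in\A$ and an integer $q\ge1$ such that, for each fixed $Y\in\T(S)$,
$$\ell_{\alpha_n}(Y)=nq\,\ell_\gamma(Y)+O(1)\qquad(n\to\infty).$$
\end{lemma}

\begin{proof}
Any arc system contains an arc $\alpha$ with $q=i(\alpha,\gamma)>0$. Let $\alpha_n$ be its image under the $n$-th power of the Dehn twist about $\gamma$. On $Y$, the class $\alpha_n$ contains the path that follows $\alpha$ and makes $n$ turns around $\gamma$ at each crossing. This gives the upper bound.

A lift of this path starts on a boundary line $g_0$, travels a distance $n\ell_\gamma(Y)$ along each of $q$ lifts $g_1,\dots,g_q$ of $\gamma$, and ends on a boundary line $g_{q+1}$. Let $s_j$ be its segment from $g_j$ to $g_{j+1}$. Up to isometry, the triple $(g_j,s_j,g_{j+1})$ does not depend on $n$. The lines $g_j$ and $g_{j+1}$ are at positive distance, so the axis of the reflection exchanging them meets their convex hull in a compact set. Therefore every geodesic segment from $g_j$ to $g_{j+1}$ passes within a bounded distance of $s_j$.

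For $1\le j\le q$, the line $g_j$ separates $g_{j-1}$ from $g_{j+1}$. So the geodesic lift of $\alpha_n$ from $g_0$ to $g_{q+1}$ crosses $g_1,\dots,g_q$ in this order, and passes successively within a bounded distance of $s_0,\dots,s_q$. The distance from $s_{j-1}$ to $s_j$ is $n\ell_\gamma(Y)+O(1)$, and the lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that both compactifications are copies of $K$. For $u\in K$, put
$$\Theta(u)=[u\cdot\ell(X_0)]\in\Proj,\qquad H_u(X)=\log\sup_{\eta\in\Sim}\ u(\eta)\,\frac{\ell_\eta(X_0)}{\ell_\eta(X)}.$$
By definition, $\Theta(u_Y)=[\ell(Y)]$ and $H_{u_Y}=\Phi_Y$.

\begin{proposition}\label{prop:inj}
The map $H:u\mapsto H_u$ is a continuous injection of $K$ into $C(\T(S))$.
\end{proposition}

\begin{proof}
\textbf{I. Continuity.} The ratios $\ell_\eta(X_0)/\ell_\eta(X)$ lie between $e^{-d(X_0,X)}$ and $e^{d(X,X_0)}$. Since $\sup u=1$ for $u\in K$, it follows that
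$$|H_u(X)-H_v(X)|\le e^{d(X_0,X)+d(X,X_0)}\,\|u-v\|_\infty\qquad(u,v\in K).$$
So each $H_u$ is a locally uniform limit of the continuous functions $\Phi_Y$, and $H$ is continuous.

\medskip
\textbf{II. Arcs and boundary curves.} Let $\gamma\in\A\cup\B$, and take $Z_t$ and $c$ from Lemma \ref{lem:shrink}. In the supremum defining $H_u(Z_t)$, the term indexed by $\gamma$ equals $u(\gamma)/t$, and every other term is at most $1/c$. Hence
$$u(\gamma)=\lim_{t\to0}\ t\,e^{H_u(Z_t)}.$$
Thus $H_u$ determines $u$ on $\A\cup\B$.

\medskip
\textbf{III. Interior curves.} Let $\gamma$ be an interior curve, and take $\alpha_n$ from Lemma \ref{lem:twist}. That lemma, applied to $Y$ and to $X_0$, shows that
$$u(\gamma)=\lim_{n\to\infty}u(\alpha_n)$$
when $u=u_Y$. This identity is preserved by uniform limits, so it holds for all $u\in K$. By Step II, $H_u$ determines $u(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
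The map $\Theta$ is continuous, and it is injective because $\sup u=1$ on $K$. By Propositions \ref{prop:compact} and \ref{prop:inj}, both $\Theta$ and $H$ are continuous injections of a compact space into a Hausdorff space. They are therefore homeomorphisms onto closed sets. As the $u_Y$ are dense in $K$, these sets are the closures of $\{[\ell(Y)]\}$ and $\{\Phi_Y\}$, that is, the two compactifications.

The homeomorphism $H\circ\Theta^{-1}$ sends $[\ell(Y)]$ to $\Phi_Y$. If $[f]=\Theta(u)$, then $u$ is the function $f/\ell(X_0)$ divided by its supremum, and $H_u$ is the function \eqref{eq:main}.
\end{proof}

\begin{remark}
By density of $\T(S)$, this extension of the identity is unique, and it commutes with the action of the mapping class group.
\end{remark}

\section{Measured laminations and Thurston's boundary}\label{sec:lam}

In \cite[\S3]{ALPS}, the boundary of $\overline{\T(S)}$ is described as a space of projective measured laminations. We did not need this description. We include a proof so that Theorem \ref{thm:main} can be read in those terms as well.

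Besides the basic properties of measured laminations, we use two results on the double $S^d$. The first is Thurston's theorem \cite{FLP}: the closure of $\T(S^d)$ in the space of projective functions on simple closed curves is compact and equal to $\T(S^d)\sqcup\PML(S^d)$. The second is \cite[Proposition 4.2]{DS}: if the lengths and twists of a pants decomposition $\{\gamma_j\}$ stay bounded, then each fixed simple closed curve $\delta$ satisfies
\begin{equation}\label{eq:DS}
\ell_\delta=2\sum_j i(\gamma_j,\delta)\log(1/\ell_{\gamma_j})+O(1).
\end{equation}

Let $J$ be the reflection of $S^d$, and let $\ML(S)$ be the set of $J$-invariant compactly supported measured laminations on $S^d$. For $\eta\in\Sim$, let $\eta^d$ be the weighted multicurve $\eta+J\eta$, so that $\ell_{\eta^d}(X^d)=2\ell_\eta(X)$. For $\mu\in\ML(S)$, put $I_\mu(\eta)=\frac12 i(\mu,\eta^d)$. The fixed set $F$ of $J$ in Thurston's compactification of $\T(S^d)$ is compact. It consists of the doubles $X^d$ and of the set $\PML(S)$ of classes of nonzero elements of $\ML(S)$.

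\begin{proposition}\label{prop:lam}
The map $F\to\Proj$ given by $X^d\mapsto[\ell(X)]$ and $[\mu]\mapsto[I_\mu]$ is a homeomorphism onto $\overline{\T(S)}$.
\end{proposition}

\begin{proof}
The map is evaluation on the multicurves $\eta^d$. These fill $S^d$, so it is well defined and continuous. It remains to show that it is injective and that the doubles are dense in $F$.

Let $0\neq\mu\in\ML(S)$. A leaf of $\mu$ that crosses $\partial S$ meets its mirror image, so it equals its mirror image. By recurrence it crosses $\partial S$ again, and hence it is closed (compare \cite[\S2]{LPST}). So every minimal component of $\mu$ that is not a closed leaf lies in the interior of $S$ or of $JS$. It is a limit of weighted simple closed curves in the subsurface that it fills. Two facts follow: $\mu$ is a limit of $J$-invariant weighted multicurves, and $\inf_\eta I_\mu(\eta)/\ell_\eta(X_0)=0$.

\emph{Injectivity.} The second fact shows that $[I_\mu]\neq[\ell(X)]$, since $\ell(X)/\ell(X_0)\ge e^{-d(X,X_0)}$. If $[\ell(X)]=[\ell(Y)]$, then $d(X,Y)=-d(Y,X)$, so $X=Y$. Finally, $I_\mu$ determines $\mu$. Its values on $\C$ determine the Dehn--Thurston coordinates of the part of $\mu$ not supported on $\partial S$ \cite{FLP}. The weight of a boundary curve is then read off from an arc with both ends on that curve.

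\emph{Density.} By the first fact, it suffices to approximate a $J$-invariant weighted multicurve $\mu=\sum w_j\gamma_j$. Allowing zero weights, we may assume that $\{\gamma_j\}$ is a $J$-invariant pants decomposition, obtained by doubling a maximal family of disjoint elements of $\Sim$. Starting from $X_0^d$, give $\gamma_j$ the length $e^{-tw_j/2}$ and keep the twist angles. The reflection $J$ permutes the length coordinates, and its action on the twist angles does not involve the lengths. So these structures are $J$-invariant. By \eqref{eq:DS} they satisfy $\ell_\delta=t\,i(\mu,\delta)+O(1)$ as $t\to\infty$, and hence they converge to $[\mu]$.
\end{proof}

Thus $\overline{\T(S)}=\T(S)\sqcup\PML(S)$. By Theorem \ref{thm:main}, the points of the horofunction boundary of the arc metric are exactly the functions \eqref{eq:main} with $f=I_\mu$, one for each $[\mu]\in\PML(S)$.

\end{document}
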